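\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 }}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ad}{\mathbb A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sP}{\mathscr P}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\heit}{\operatorname{ht}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}

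\title{Uniform full escape of mass in every Hecke tree\\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemarsky, Paulin and Shapira showed that, over a function field, the
periodic measures of the diagonal group on the space of $2$-lattices
uniformly lose a positive proportion of their mass along rational
Hecke rays. Their conjecture that all the mass is lost along these
rays has since been disproved. We prove that, for every periodic orbit
and every prime, there is nevertheless a dense uncountable set of
Hecke rays along which the periodic measures converge to zero, at an
almost polynomial rate. We also prove that the rays with this full
escape form a set of Hausdorff dimension zero. The construction
combines the Frobenius map with a sieve over auxiliary places.
\end{abstract}

\section{Introduction}

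Fix a finite field $\FF_q$ of characteristic $p$, and put
$K=\FF_q(Y)$, $R=\FF_q[Y]$ and $K_\infty=\FF_q((Y^{-1}))$. The
homothety classes of $R$-lattices in $K_\infty^2$ form the space
$X_\infty=\PGL_2(R)\bs\PGL_2(K_\infty)$, on which the diagonal subgroup
$A_\infty$ acts on the right. If the orbit $xA_\infty$ is compact, we
call $x$ {\it periodic}, and we write $\mu_x$ for the invariant
probability measure on this orbit. The position of a lattice $R^2g$ in
the cusp is measured by its {\it height}
$$
\heit(R^2g)=\max_{v\in R^2-\{0\}}\log_q\frac{|\det g|}{\|vg\|^2}\;.
$$

Let $x_0$ be periodic and let $\nu$ be a prime of $R$. Passing
repeatedly to sublattices with quotient $R/\nu$ produces the {\it Hecke
tree} of $x_0$, all of whose vertices are periodic. Its space of ends
$\Omega$ is a copy of $\PP^1(K_\nu)$, and the ends in $\PP^1(K)$ are
called {\it rational}. We write $(x_n^\xi)_{n\in\NN}$ for the ray from
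$x_0$ to $\xi\in\Omega$. In the terminology of Kemarsky, Paulin and
Shapira \cite{KPS}, the end $\xi$ has
\begin{itemize}
\item {\it $c$-escape of mass} if some weak-star accumulation point of
$(\mu_{x_n^\xi})_{n\in\NN}$ has mass at most $1-c$,
\item {\it uniform $c$-escape of mass} if all of them do.
\end{itemize}

The main theorem of \cite{KPS} gives uniform $c$-escape of mass along
the rational rays. The constant $c>0$ provided by its proof depends on
$x_0$ and $\nu$, and is at most $1/p$. Our main result is that the
optimal value $c=1$ is reached in every Hecke tree, along suitable
rays.

\begin{theo}\label{main}
For every periodic point $x_0$ and every prime $\nu$, each nonempty
open subset of $\Omega$ contains uncountably many $\xi$ such that
$\mu_{x_n^\xi}$ converges to the zero measure. Moreover, these $\xi$
may be chosen so that, for every $\epsilon\in\,]0,1[$, some
$c_\epsilon>0$ and all large $n$,
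\begin{equation}\label{rate}
\mu_{x_n^\xi}\big\{\heit\le n^{1-\epsilon}\big\}
\le n^{-c_\epsilon/\log\log n}\;.
\end{equation}
\end{theo}

All heights on the orbit of $x_n^\xi$ are $O(n)$, so most of the mass
moves off at nearly the largest possible speed. The next result shows
that ``uncountably many'' cannot be replaced by ``a set of positive
dimension''. Here two ends whose rays share exactly $n$ edges are at
distance $q^{-n\deg\nu}$.

\begin{theo}\label{zero}
The set of $\xi\in\Omega$ for which the averages
$\frac1{N+1}\sum_{n=0}^N\mu_{x_n^\xi}$ converge to the zero measure
has Hausdorff dimension zero.
\end{theo}

Both theorems are proved below over an arbitrary global function
field, in any characteristic.

\medskip
Let us compare Theorem \ref{main} with earlier work. In characteristic
zero, Aka and Shapira \cite{AS} proved equidistribution along all
nondegenerate Hecke rays. Full escape does occur there among Hecke
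neighbours of a closed geodesic if the primes are allowed to vary, see
the example of Aka and Gonen Cohen in \cite[\S 1]{AG}.

In positive characteristic, \cite[Theo.~2]{KPS} gives $1$-escape of
mass, hence convergence to zero along a subsequence, for special pairs
$(x_0,\nu)$. For all pairs, \cite[Theo.~3]{KPS} gives uncountably many
rays with $c$-escape of mass, for the constant $c$ above. It was
conjectured in \cite[Conj.~6]{KPS} that $\mu_{x_n^\xi}\to0$ for every
rational $\xi$. Nesharim, Shapira and Soffer Aranov \cite{NSS} disproved
this: for the Thue--Morse series over $\FF_2$, the best uniform constant
is $2/3$. Robertson and Soffer Aranov gave counterexamples in every odd
characteristic, see \cite{RS} and the companion paper described there.

Theorem \ref{main} therefore cannot be proved with rational rays. It
shows that the conjectured behaviour nevertheless occurs in every Hecke
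tree, including those of the counterexamples. It also answers two
questions from the introduction of \cite{KPS}: full escape of mass does
not characterise rational rays, and irrational rays can lose mass on
average. Our rays are not explicit. We do not know how to characterise
the rays with $\mu_{x_n^\xi}\to0$, nor whether the factor $\log\log n$
in \eqref{rate} can be removed.

\medskip
The proof of Theorem \ref{main} alternates two operations on the
periodic orbits attached to a fixed quadratic field. The first is the
Frobenius map (Section \ref{sec:frob}), which magnifies every excursion
above a fixed height. This use of it goes back to Mahler \cite{Mah}.
The second is multiplication by an ideal of small norm. It hardly
affects the magnified excursions, and we choose it so that it creates
new excursions everywhere else.

The difficulty is that one ideal must work simultaneously for
exponentially many vertices of the ray, on which we have no
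information. We find it in Subsection \ref{sub:sieve} by combining
Drinfeld's bound for Hecke operators with the pair counting behind
Gallagher's larger sieve \cite{Gal}.

\medskip
We end with an application to continued fractions. For a quadratic
irrational $\theta\in K_\infty$ and a prime polynomial $P$, de Mathan and
Teuli\'e \cite{dMT} proved that the partial quotients of the
$P^n\theta$ have unbounded degrees. Paulin and Shapira \cite{PS} proved,
for odd $p$, that one partial quotient carries a positive proportion of
the total degree of a period. The next result concerns the mean degree.

\begin{coro}\label{cf}
For all such $\theta$ and $P$, there exist uncountably many $P$-adic
integers $\beta$ with the following property. If $\beta_n\in R$ is
congruent to $\beta$ modulo $P^n$, then the mean degree of the partial
quotients in a period of $(\theta+\beta_n)/P^n$ is at least
$n^{c/\log\log n}$, for some $c>0$ and all large $n$.
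\end{coro}

\section{Global function fields, heights and Hecke trees}

\subsection{Global function fields}

See \cite{Ros,Ser} for background. From now on, $K$ is a global
function field with field of constants $\FF_q$ and ring of adeles $\Ad$.
For a place $\omega$, we denote by $K_\omega$ the completion, by
$O_\omega$ its valuation ring and by $\pi_\omega$ a uniformizer, with
$|\pi_\omega|_\omega=q^{-\deg\omega}$. We fix a place $\infty$ and let
$R$ be the ring of functions regular away from it. As in \cite{KPS}, we
fix a second place $\nu$, whose prime ideal in $R$ is generated by
$\pi_\nu$. We put $d=\deg\nu$ and $d_\infty=\deg\infty$.

Let $G=\PGL_2$, $G_\omega=G(K_\omega)$, $W_\omega=G(O_\omega)$ and
$W=\prod_\omega W_\omega$. Each $G_\omega$ is viewed as a subgroup of
$G(\Ad)$, and $G(K)$ is embedded diagonally. The Bruhat--Tits tree
$\TT_\omega$ has vertex set $G_\omega/W_\omega$ and base vertex
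$*_\omega$. The neighbours of $*_\omega$ correspond to the points of the
projective line over the residue field. Vectors and matrices carry the
maximum norm. For $g\in G(\Ad)$, let
$$
|g|=\sum_\omega\deg\omega\;\dist(*_\omega,g_\omega*_\omega)\;,
\qquad\text{where}\qquad
q^{\deg\omega\,\dist(*_\omega,\,g_\omega*_\omega)}
=\frac{\|g_\omega\|_\omega^2}{|\det g_\omega|_\omega}\;.
$$
We will use the elements
$$
a=\begin{bmatrix}\pi_\infty&0\\0&1\end{bmatrix}\in G_\infty
\qquad\text{and}\qquad
b=\begin{bmatrix}\pi_\nu&0\\0&1\end{bmatrix}\in G_\nu\;.
$$
The ray $(b^n*_\nu)_{n\in\NN}$ ends at the point $0\in\PP^1(K_\nu)$,
which is the line of the second basis column vector $e_2$.

\subsection{Heights}

Let $X_\Ad=G(K)\bs G(\Ad)$, with invariant probability measure $m$. For
$g\in G(\Ad)$ and $v\in\PP^1(K)$, represented by a row vector, define
the integers
$$
\heit_v(g)=\sum_\omega\log_q
\frac{|\det g_\omega|_\omega}{\|vg_\omega\|_\omega^2}
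\qquad\text{and}\qquad \heit(g)=\max_v\;\heit_v(g)\;.
$$
Then $\heit$ is a right $W$-invariant function on $X_\Ad$. We will use
the following standard properties.
\begin{itemize}
\item[(H1)] We have $|\heit(gg')-\heit(g)|\le|g'|$.
\item[(H2)] If $v\ne v'$, then $\heit_v(g)+\heit_{v'}(g)\le0$. Hence at
most one $v$ satisfies $\heit_v(g)>0$, and then $\heit(g)=\heit_v(g)$.
\item[(H3)] The function $h*_\omega\mapsto\heit_v(gh)$ on $\TT_\omega$
increases by $\deg\omega$ along each edge pointing towards the end
$\ker(vg_\omega)$. Hence along a geodesic, once it has decreased, it
keeps decreasing.
\item[(H4)] Each set $\{\heit\le H\}\subset X_\Ad$ is a finite union of
$W$-orbits.
\end{itemize}
Properties (H1) and (H3) are local computations. Property (H2) follows
from $|\det(u,u')|_\omega\le\|u\|_\omega\|u'\|_\omega$ and the product
formula. Property (H4) is reduction theory, see \cite[\S II.2]{Ser}.

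\subsection{Hecke trees}

Let $\Ga$ be the image of $\GL_2(R)$ in $G(K)$, and
$X_\infty=\Ga\bs G_\infty$. The restriction of $\heit$ to $G_\infty$
induces a continuous function on $X_\infty$ with compact sublevel sets.
We fix a periodic point $x_0=\Ga g_0$. Implied constants may depend on
$K$, $\infty$, $\nu$ and $g_0$.

Every vertex of $\TT_\nu$ can be written $\ga*_\nu$ with
$\ga\in\GL_2(R[\pi_\nu^{-1}])$. The map
$\ga*_\nu\mapsto\Ga\ga^{-1}g_0$ identifies $\TT_\nu$ with the Hecke tree
of $x_0$, see \cite[\S 2.5]{KPS}. It follows that if $x$ corresponds to
$h*_\nu$, with $h\in G_\nu$, then $\heit(xa^t)=\heit(g_0a^th)$. The
height is invariant under $A_\infty\cap W_\infty$, so
\begin{equation}\label{density}
\mu_x\{\heit\le H\}=\dens\{t\in\ZZ:\heit(g_0a^th)\le H\}\;,
\end{equation}
where $\dens$ denotes the density of a periodic subset of $\ZZ$.

\section{The Frobenius map on the torus of a periodic orbit}
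\label{sec:frob}

Since $x_0$ is periodic, there is $\ga_0\in\GL_2(R)$ such that
$g_0^{-1}\ga_0g_0$ is diagonal, with entries of different absolute
values. These eigenvalues are not in $K$, for otherwise they would lie
in $R^\times=\FF_q^\times$. Hence $L=K[\ga_0]$ is a separable quadratic
field extension of $K$.

Let $Z\subset G$ be the corresponding torus, so that
$Z(K)=L^\times/K^\times$ and $Z(\Ad)=\Ad[\ga_0]^\times/\Ad^\times$. The
abelian group $\sZ=Z(K)\bs Z(\Ad)$ is compact, and
$Z(K_\infty)=g_0A_\infty g_0^{-1}$. Put $\alpha=g_0ag_0^{-1}$. For
$z\in\sZ$ and $n\in\NN$, define
$$
f(z,n)=\heit(z\,g_0\,b^n)\;,\qquad\text{so that}\qquad
f(z\alpha^t,n)=\heit(z\,g_0\,b^na^t)\;.
$$
One should think of $z$ as a Hecke ray, of $n$ as a vertex on it, and
of $t$ as the time along the periodic orbit of this vertex. We denote by
$Z'$ the group of elements of $Z(\Ad)$ with trivial components at
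$\infty$ and $\nu$.

The first assertion below is the linear growth of periods discovered
in \cite{KPS}. The second says that the Frobenius map magnifies the
part of an orbit lying above a fixed height.

\begin{prop}\label{frob}
(1) For $n\ge1$, the function $f(\cdot,n)$ is invariant under an open
subgroup of $\sZ$, and under $\alpha^{t}$ for some positive integer
$t=O(n)$.

(2) There is an integer $h_0\ge1$ with the following property. If $P>1$
is a power of $p$ and $u\in Z'$ satisfies $|u|\le P$, then for all
$z\in\sZ$, $t\in\ZZ$ and $n\in\NN$,
$$
f(z^Pu\,\alpha^t,n)-h_0\;\ge\;
P\,\big(f(z\,\alpha^{\lfloor t/P\rfloor},\lfloor n/P\rfloor)-h_0\big)\;.
$$
\end{prop}

\dem (1) The function is invariant under the open subgroup
$Z_n=Z(\Ad)\cap g_0b^nW(g_0b^n)^{-1}$. Choose $e\ge1$ with
$\ga_0^e\equiv1\bmod\pi_\nu$, and $i$ with $n\le p^i<pn$. Then
$\ga_0^{ep^i}\equiv1\bmod\pi_\nu^{p^i}$, so this element fixes
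$b^n*_\nu$. It lies in $W_\omega$ for all $\omega\ne\infty$. Hence it
belongs to $\alpha^{t_0ep^i}Z_n$, where $t_0\ne0$ is defined by
$g_0^{-1}\ga_0g_0\in a^{t_0}W_\infty$. As it is trivial in $\sZ$, we may
take $t=|t_0|\,e\,p^i$.

(2) Let $F$ be the ring endomorphism of $M_2(\Ad)$ raising every entry
to the power $p$. We have $\heit_{F(v)}(F(g))=p\heit_v(g)$, hence
$\heit(F(g))\ge p\heit(g)$.

The matrices $F(\ga_0)$ and $\ga_0^p$ have the same characteristic
polynomial. It is irreducible over $K$, because $\ga_0^p$ is a nonscalar
element of the field $L$. So $e_2$ is a cyclic vector for both, and
there is $M\in\GL_2(K)$ with $F(\ga_0)=M\ga_0^pM^{-1}$ and $Me_2=e_2$.
Writing $z=x+y\ga_0$ with $x,y\in\Ad$, we see that $F(z)=Mz^pM^{-1}$ for
all $z\in Z(\Ad)$. Therefore
$$
F(z\,g_0\,b^n)=M\,(z^pg_0\,b^{pn})\,r_n\;,\qquad\text{where}\qquad
r_n=(g_0b^{pn})^{-1}M^{-1}F(g_0)\,b^{pn}\;.
$$
Only the $\nu$-component $b^{-pn}M^{-1}b^{pn}$ of $r_n$ depends on $n$.
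It stays bounded since $M$ is lower triangular. By (H1), there is an
integer $C_0\ge0$ with $f(z^p,pn)\ge pf(z,n)-C_0$. By iteration,
$f(z^P,Pn)\ge P(f(z,n)-C_0)$.

Put $C_1=C_0+d_\infty+d+1$. Using (H1) for $u$ and for the remainders of
$t$ and $n$ modulo $P$, we get
$$
f(z^Pu\,\alpha^t,n)\ge
P\,\big(f(z\,\alpha^{\lfloor t/P\rfloor},\lfloor n/P\rfloor)-C_1\big)\;.
$$
Since $P\ge2$, the assertion holds with $h_0=2C_1$. \cqfd

We fix this $h_0$ for the rest of the paper.

\section{Full escape of mass along Hecke rays}

In Subsections \ref{sub:dev} and \ref{sub:sieve}, $D$ is a large even
integer, and $\ell=\lfloor D/(2d_\infty)\rfloor$. The group
$W(\ell)=W\cap a^\ell Wa^{-\ell}$ fixes the vertices $a^i*_\infty$ for
$0\le i\le\ell$, and its index in $W$ is at most $2q^{D/2}$.

\subsection{Few Hecke neighbours avoid the cusp}\label{sub:dev}

For a place $\lambda$ and a right $W_\lambda$-invariant function
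$\varphi$ on $X_\Ad$, let $\mathsf H_\lambda\varphi(y)$ be the average of
$\varphi(yh)$ over the neighbours $h*_\lambda$ of $*_\lambda$. We use
the following form of the Ramanujan bound.

\begin{theo}[Drinfeld]\label{drinfeld}
On the space of $W_\lambda$-invariant functions in $L^2(X_\Ad)$
orthogonal to $\chi\circ\det$ for all characters $\chi$ of
$\Ad^\times/K^\times$ with $\chi^2=1$, the operator $\mathsf H_\lambda$
has norm at most $2q^{-(\deg\lambda)/2}$.
\end{theo}

Indeed, the cuspidal spectrum is tempered by \cite{Dri}. The rest of the
spectrum consists of the characters $\chi\circ\det$ and of unitary
principal series, which are tempered, see \cite{MW}.

\begin{lemm}\label{dev}
There exist $\kappa\in\,]0,1[$ and $\delta\in\,]0,1/4[$ such that, for
all large $D$, the set
$$
\sB=\big\{y\in X_\Ad:\ \heit(ya^i)>h_0
\text{ for fewer than $\kappa\ell$ integers } i\in[0,\ell[\,\big\}
$$
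has the following property. If $\heit(y)\le d_\infty$ and
$\deg\lambda=D$, then $yh\in\sB$ for at most $q^{(1-\delta)D}$ of the
neighbours $h*_\lambda$ of $*_\lambda$.
\end{lemm}

\dem We first bound $m(\sB)$. Let $y\in X_\Ad$, and let $e$ be a
neighbour of $*_\infty$. By (H3) and the density of $\PP^1(K)$ in
$\PP^1(K_\infty)$, some geodesic path from $*_\infty$ avoiding $e$ ends
at a vertex $g*_\infty$ with $\heit(yg)>h_0$. If $\heit(y)>h_0$, the
trivial path will do. So by (H4), the length of the path can be bounded
by an integer $s$ independent of $y$ and $e$.

For $k$ uniformly distributed in $W_\infty$, the sequence
$(ka^i*_\infty)_{i\in\NN}$ is the nonbacktracking random walk on
$\TT_\infty$. Cut time into blocks of $s+1$ consecutive integers. Given
the walk up to the first time of a block, this block contains an $i$
with $\heit(yka^i)>h_0$ with probability at least
$\eta=(q^{d_\infty}+1)^{-s}$. Hence the number of such $i<\ell$
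stochastically dominates a binomial variable with parameters
$\lfloor\ell/(s+1)\rfloor$ and $\eta$. Take $\kappa=\eta/(2s+2)$.
Chernoff's inequality and integration over $y$ give
$m(\sB)\ll q^{-\delta'D}$ for some $\delta'>0$.

The characteristic function $\varphi$ of $\sB$ is $W(\ell)$-invariant.
Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_1$ is its projection
on the closed span of the $\chi\circ\det$. The group $W(\ell)$ contains
all the diagonal elements of $W$, so only the finitely many unramified
$\chi$ contribute. Each has a coefficient of absolute value at most
$m(\sB)$. Thus $\|\mathsf H_\lambda\varphi_1\|_\infty\ll q^{-\delta'D}$.

The function $\mathsf H_\lambda\varphi_0$ is $W(\ell)$-invariant, and
its $L^2$-norm is at most $2q^{-D/2}$ by Theorem \ref{drinfeld}. If
$\heit(y)\le d_\infty$, then by (H4)
$$
m(yW(\ell))\ge m(yW)/[W:W(\ell)]\gg q^{-D/2}\;.
$$
Hence $|\mathsf H_\lambda\varphi_0(y)|\ll q^{-D/4}$. Since $*_\lambda$
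has $q^D+1$ neighbours, any positive $\delta<\min\{\delta',1/4\}$ is
suitable. \cqfd

\subsection{A sieve over the split places}\label{sub:sieve}

The Hecke neighbours that we may use must come from the torus $Z$,
which provides at most two of them at each place. Lemma \ref{dev} says
nothing about these particular neighbours. We now show that they are
usually not among its exceptions.

\begin{theo}\label{sieve}
There exist $\kappa',c'>0$ such that, for every large even $D$ and
every $z\in\sZ$, there is $u\in Z'$ with $|u|\le3D$ having the following
property. For every $n$ with $3D\le n\le q^{c'D}$, any $6D$ consecutive
integers include at least $\kappa'D$ integers $t$ such that
$$
f(zu\,\alpha^t,n)>h_0\;.
$$
\end{theo}

We stress that the lower bound on $D$ does not depend on $z$.

\medskip
\dem Let $\sP_D$ be the set of places of degree $D$ that split in $L$.
By the Chebotarev density theorem \cite[Chap.~9]{Ros}, we have
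$|\sP_D|\gg q^D/D$. This also holds when $L/K$ is a constant field
extension, since $D$ is even.

Let $\lambda\in\sP_D\cup\sP_{2D}$. As $D$ is large, $\ga_0$ has distinct
eigenvalues modulo $\lambda$, and is therefore diagonalisable in
$\GL_2(O_\lambda)$. So we can fix $u_\lambda\in Z(K_\lambda)$ sending
$*_\lambda$ to a neighbour, and then $|u_\lambda|=\deg\lambda$. We will
take
$$
u=u_\rho\,u_\lambda\;,
$$
with $\rho\in\sP_{2D}$ and $\lambda\in\sP_D$ chosen uniformly and
independently. The role of $\rho$ is to produce many different
conjugates of $\ga_0$, which we then sieve modulo $\lambda$.

Lift $z$ to $Z(\Ad)$. In Steps 1 to 3, we fix $n\ge3D$ and $t\in\ZZ$,
and we put
$$
y_\rho=z\,u_\rho\,\alpha^tg_0\,b^n\in G(\Ad)\;.
$$
We say that $(\rho,\lambda)$ {\it fails at $(t,n)$} if
$\heit(y_\rho)\le d_\infty$ and the class of $y_\rho u_\lambda$ lies in
$\sB$.

By (H4), there is a finite union $\sC\subset G(\Ad)$ of cosets $gW$ that
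projects onto $\{\heit\le d_\infty\}$. Let $\Sigma$ be a fixed finite
set of places, containing $\infty$ and $\nu$, outside which the
components of the elements of $\sC$ lie in $W_\omega$. We assume that
the places in $\Sigma$ have degree less than $D$. Let $\Lambda$ be the
set of $\rho\in\sP_{2D}$ with $\heit(y_\rho)\le d_\infty$. For
$\rho\in\Lambda$, choose $\ga_\rho\in G(K)$ with
$\ga_\rho y_\rho\in\sC$, and put
$$
B_\rho=\ga_\rho\,\ga_0\,\ga_\rho^{-1}\in\GL_2(K)\;.
$$
Since $Z(\Ad)$ centralises $\ga_0$, the matrix $B_\rho$ is conjugate in
$\GL_2(\Ad)$ to $(g_0b^n)^{-1}\ga_0(g_0b^n)$, by the element
$\ga_\rho y_\rho$ of $\sC$. Hence
\begin{equation}\label{size}
B_\rho\in\GL_2(O_\omega)\ \text{ for }\omega\notin\Sigma\;,
\qquad\prod_{\omega\in\Sigma}\|B_\rho\|_\omega\ll q^{dn}\;.
\end{equation}

\step{Step 1: The matrices $B_\rho$ are distinct.}
Suppose that $B_\rho=B_{\rho'}$ with $\rho\ne\rho'$. Then
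$\zeta=\ga_{\rho'}^{-1}\ga_\rho$ lies in $Z(K)$, and
$y_{\rho'}^{-1}\zeta\,y_\rho$ lies in the compact set $\sC^{-1}\sC$. The
components of this element at $\infty$, $\nu$, $\rho$, $\rho'$ are
$$
g_0^{-1}\zeta g_0\;,\qquad b^{-n}\zeta b^n\;,\qquad
\zeta u_\rho\;,\qquad u_{\rho'}^{-1}\zeta\;,
$$
and its other components equal $\zeta$. In particular $\zeta$ moves
$*_\rho$, so $\zeta\ne1$. Moreover
$$
\sum_{\omega\ne\nu}\deg\omega\;\dist(*_\omega,\zeta*_\omega)
\le4D+O(1)\;.
$$

Represent $\zeta$ by a matrix $x+\ga_0$ with $x\in K$. Its upper right
entry is the upper right entry $\sigma$ of $\ga_0$. This is nonzero,
since $\ga_0$ has no eigenvector over $K$. The last inequality gives
$$
\prod_{\omega\ne\nu}|\det\zeta|_\omega\gg
q^{-4D}\prod_{\omega\ne\nu}|\sigma|_\omega^2\gg q^{-4D}\;.
$$
The matrix $b^{-n}\zeta b^n$ has an entry $\sigma\pi_\nu^{-n}$, and its
class is bounded in $G_\nu$. Hence $|\det\zeta|_\nu\gg q^{2dn}$. The
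product formula now gives $q^{2dn-4D}\ll1$, which is impossible for
$n\ge3D$ and $D$ large.

\step{Step 2: Two of them rarely share an eigenline modulo $\lambda$.}
Let $\rho,\rho'\in\Lambda$, and put
$$
\Delta=\det(B_\rho B_{\rho'}-B_{\rho'}B_\rho)\in K\;.
$$
Work in a basis of two Galois conjugate eigenvectors of $B_\rho$, with
eigenvalues $x\ne\bar x$. The off-diagonal entries of $B_{\rho'}$ in
this basis are conjugate elements $w$ and $\bar w$, and
$\Delta=(x-\bar x)^2w\bar w$. So $\Delta=0$ forces $B_{\rho'}$ to be
diagonal, hence equal to $B_\rho$ or to
$\operatorname{tr}(\ga_0)-B_\rho$. By Step 1, for a given $\rho$ this
happens for at most two $\rho'$.

Assume that $\Delta\ne0$. If $B_\rho$ and $B_{\rho'}$ have a common
eigenline modulo $\lambda\in\sP_D$, then $|\Delta|_\lambda<1$. By
\eqref{size}, $\Delta$ is integral outside $\Sigma$, and
$\prod_{\omega\in\Sigma}|\Delta|_\omega\ll q^{4dn}$. By the product
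formula, there are only $O(n)$ such places $\lambda$.

\step{Step 3: The probability of failure.}
Partition $\Lambda$ into subsets $\Lambda_1,\dots,\Lambda_r$ according
to the coset $\ga_\rho y_\rho W(\ell)\subset\sC$. Then $r\ll q^{D/2}$.
Represent the $j$-th coset by an element $c_j$ with trivial components
outside $\Sigma$.

Let $\rho\in\Lambda_j$ and $\lambda\in\sP_D$, and let $k\in W_\lambda$
be the $\lambda$-component of $\ga_\rho y_\rho$. Consider the neighbour
$$
e_\lambda(\rho)=k\,u_\lambda*_\lambda
$$
of $*_\lambda$. We have $B_\rho=k\ga_0k^{-1}$, and $\ga_0$ commutes with
$u_\lambda$. So $B_\rho$ fixes $e_\lambda(\rho)$, which is therefore an
eigenline of $B_\rho$ modulo $\lambda$.

On the other hand, $\ga_\rho y_\rho u_\lambda\in c_j\,k\,u_\lambda
W(\ell)$, and $\sB$ is $W(\ell)$-invariant. Let $\Lambda_{j,\lambda}$ be
the set of $\rho\in\Lambda_j$ such that $(\rho,\lambda)$ fails. By Lemma
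\ref{dev} applied to $c_j$, the map $e_\lambda$ takes at most
$q^{(1-\delta)D}$ values on $\Lambda_{j,\lambda}$. By the
Cauchy--Schwarz inequality,
$$
|\Lambda_{j,\lambda}|^2\le q^{(1-\delta)D}\;
\big|\{(\rho,\rho')\in\Lambda_j^2:
e_\lambda(\rho)=e_\lambda(\rho')\}\big|\;.
$$
Averaging over $\lambda$ and using Step 2, we obtain
$$
\frac1{|\sP_D|}\sum_{\lambda\in\sP_D}|\Lambda_{j,\lambda}|^2\ll
q^{(1-\delta)D}\Big(|\Lambda_j|+\frac{n\,|\Lambda_j|^2}{|\sP_D|}\Big)
\ll q^D|\Lambda_j|+nD\,q^{-\delta D}|\Lambda_j|^2\;.
$$
Take square roots and sum over $j$, using
$\sum_j|\Lambda_j|^{1/2}\le(r|\sP_{2D}|)^{1/2}$. The probability that
$(\rho,\lambda)$ fails at $(t,n)$ is thus
\begin{equation}\label{fail}
\ll\Big(\frac{r\,q^D}{|\sP_{2D}|}\Big)^{1/2}+(nD\,q^{-\delta D})^{1/2}
\ll(nD\,q^{-\delta D})^{1/2}\;.
\end{equation}

\step{Step 4: Conclusion.}
Failure at $(t,n)$ depends only on $f(zu_\rho\alpha^t,n)$ and on the
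values $f(zu\alpha^{t+i},n)$. By Proposition \ref{frob} (1), it
therefore depends only on $t$ modulo an integer which is $O(n)$ and
independent of $(\rho,\lambda)$. Put $c'=\delta/6$. By \eqref{fail}, the
probability of failing at some $(t,n)$ with $3D\le n\le q^{c'D}$ is
$$
\ll q^{5c'D/2}\,D^{1/2}q^{-\delta D/2}=D^{1/2}q^{-\delta D/12}\;.
$$
For $D$ large, we may hence fix $(\rho,\lambda)$ failing at no such
$(t,n)$.

Let $n$ be in this range, and let $I$ be a set of $6D$ consecutive
integers. Choose $t$ such that $I$ contains the integers of
$[t-2D,t+3D]$. If $f(zu_\rho\alpha^t,n)\ge2D$, then by (H1)
$$
f(zu\,\alpha^{t+i},n)\ge2D-D-d_\infty\ell\ge D/2>h_0
\qquad\text{for }0\le i<\ell\;.
$$
Otherwise there is $t'$ with $|t'-t|\le2D$ and
$f(zu_\rho\alpha^{t'},n)\le d_\infty$. Indeed, by (H2) and (H3), a height
greater than $d_\infty$ decreases by $d_\infty$ at each step in one of
the two directions, until it lies in $]0,d_\infty]$. As there is no
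failure at $(t',n)$, at least $\kappa\ell$ integers $i\in[0,\ell[$
satisfy $f(zu\alpha^{t'+i},n)>h_0$. In both cases, the theorem holds with
$\kappa'=\kappa/(3d_\infty)$. \cqfd

\subsection{Rays with uniform full escape of mass}

\noindent{\bf Proof of Theorem \ref{main}. }
Let $D_j=2j^2$, and fix $j_0$ such that Theorem \ref{sieve} applies to
$D_j$ for all $j\ge j_0$. Let $P_j$ be the power of $p$ with
$6D_j\le P_j<6pD_j$, and let $N_j=P_{j_0}\cdots P_{j-1}$, with
$N_{j_0}=1$. Then
\begin{equation}\label{growth}
\log N_j\sim2j\log j\;.
\end{equation}

\step{Step 1: A finite construction.}
Fix $J>j_0$ and let $z_J=1\in\sZ$. For $j=J-1,\dots,j_0$, define
successively
$$
z_j=z_{j+1}^{P_j}\,u_j\;,
$$
where $u_j$ is given by Theorem \ref{sieve} for $D=D_j$ and
$z=z_{j+1}^{P_j}$.

Let $1\le n<N_{J+1}$, and let $i\le J$ satisfy $N_i\le n<N_{i+1}$. Put
$$
n_j=\lfloor n/N_j\rfloor\;,\qquad f_j(t)=f(z_j\alpha^t,n_j)-h_0\;,
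\qquad\theta_j=\dens\{t:f_j(t)\le0\}\;.
$$
Since $|u_j|\le P_j$ and $n_{j+1}=\lfloor n_j/P_j\rfloor$, Proposition
\ref{frob} (2) gives
\begin{equation}\label{ampl}
f_j(t)\ge P_j\,f_{j+1}(\lfloor t/P_j\rfloor)\;.
\end{equation}
Thus the set $\{f_j\le0\}$ is contained in the union of the blocks
$[P_jt',P_j(t'+1)[$ with $f_{j+1}(t')\le0$. This union has density
$\theta_{j+1}$.

Suppose that $i/2\le j<i$. Then $n_j\ge P_j\ge3D_j$. We also have
$\log n_j=O(i\log i)$ and $D_j\ge i^2/2$, so $n_j\le q^{c'D_j}$ once $n$
is large. By the choice of $u_j$, each of the above blocks contains at
least $\kappa'D_j$ integers $t$ with $f_j(t)>0$. Therefore
\begin{equation}\label{contract}
\theta_j\le\Big(1-\frac{\kappa'}{6p}\Big)\,\theta_{j+1}
\qquad\text{for }i/2\le j<i\;.
\end{equation}

Let $\epsilon\in\,]0,1[$ and $j=\lceil(1-\epsilon/2)\,i\rceil$. By
\eqref{growth}, we have $i\sim\log n/(2\log\log n)$, and
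$N_j\ge n^{1-\epsilon}$ for large $n$. Iterating \eqref{ampl} gives
$f_{j_0}(t)\ge N_jf_j(\lfloor t/N_j\rfloor)$. As $f_j$ takes integer
values, the set where $f_{j_0}<N_j$ has density at most $\theta_j$. By
\eqref{contract}, we have $\theta_j\le(1-\kappa'/(6p))^{i-j}$. Hence
$z=z_{j_0}$ satisfies
\begin{equation}\label{goal}
\dens\{t:f(z\alpha^t,n)\le n^{1-\epsilon}\}\le n^{-c_\epsilon/\log\log n}
\end{equation}
for $n_\epsilon\le n<N_{J+1}$, where $c_\epsilon>0$ and $n_\epsilon$ do
not depend on $J$.

\step{Step 2: Passing to a ray.}
Let $z$ be an accumulation point in the compact group $\sZ$ of the
elements $z_{j_0}$, as $J\to\infty$. Each $f(\cdot,n)$ is invariant
under an open subgroup. So $z$ satisfies \eqref{goal} for all $\epsilon$
and all $n\ge n_\epsilon$.

Choose any lift of $z$ to $Z(\Ad)$, written $z_\infty z_\nu z'$ with
$z'\in Z'$, and let $\xi=z_\nu\cdot0\in\Omega$. We have
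$$
f(z\alpha^t,n)=
\heit\big((g_0a^t\,z_\nu b^n)\,(g_0^{-1}z_\infty g_0\;z')\big)\;,
$$
and the second factor depends neither on $t$ nor on $n$. The ray
$(z_\nu b^n*_\nu)_{n\in\NN}$ ends at $\xi$, so its $n$-th vertex stays at
bounded distance from $x_n^\xi$. By (H1), the difference
$f(z\alpha^t,n)-\heit(x_n^\xi a^t)$ is bounded. Now \eqref{density} and
\eqref{goal}, the latter applied with $\epsilon/2$, give \eqref{rate}.
Since the height is bounded on compact sets, $\mu_{x_n^\xi}$ converges
to zero.

\step{Step 3: Density and uncountability.}
The vector $e_2$ is cyclic for $\ga_0$. So the orbit of $0$ under
$Z(K_\nu)$ is free, and omits at most two points of $\Omega$. Changing
the lift of $z$ replaces $\xi$ by an arbitrary point of $Z(K)\xi$. This
set is dense in $\Omega$, since $Z(K)$ is dense in $Z(K_\nu)$.

Finally, the closure of $\ga_0^\ZZ$ in $W_\nu$ is an infinite compact
subgroup of $Z(K_\nu)$, so each of its neighbourhoods of the identity is
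uncountable. An element $k$ of this group acts on each sphere around
$*_\nu$ like a power of $\ga_0$. Hence $x_n^{k\xi}\in x_n^\xi A_\infty$
for all $n$, and $k\xi$ satisfies \eqref{rate} as well. \cqfd

\noindent{\bf Proof of Corollary \ref{cf}. }
Take $\pi_\nu=P$ and
$g_0=\left[\begin{smallmatrix}\theta&\bar\theta\\1&1\end{smallmatrix}\right]$,
where $\bar\theta$ is the conjugate of $\theta$. Theorem \ref{main}
gives uncountably many $\beta\in O_\nu$ such that $\xi=-\beta$ satisfies
\eqref{rate}. The $n$-th vertex of the ray to $\xi$ is
$\left[\begin{smallmatrix}P^n&-\beta_n\\0&1\end{smallmatrix}\right]*_\nu$.
So the orbit of $x_n^\xi$ comes from a geodesic of $\TT_\infty$ with an
endpoint at $(\theta+\beta_n)/P^n$. By the geometric interpretation of
continued fractions \cite{Pau}, the times between its consecutive visits
to height $0$ are twice the degrees of the partial quotients in the
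period. Their mean degree is therefore
$1/(2\mu_{x_n^\xi}\{\heit=0\})$, and \eqref{rate} gives the result. \cqfd

\subsection{The dimension of the set of fully escaping rays}

\noindent{\bf Proof of Theorem \ref{zero}. }
The idea is that a ray has few choices while many points of the orbit
climb the cusp, and that mass returns when they do not.

For a vertex $x=h*_\nu$, write $\heit_v(x,t)=\heit_v(g_0a^th)$. This is
the sum of a function of $x$ and a function of $t$. Let $h_1\ge0$ be an
upper bound for the height on $x_0A_\infty$. All the sets of integers $t$
below are periodic, because a power of $\ga_0$ fixes any given finite set
of vertices.

We say that $t$ {\it climbs} a path $(y_0,\dots,y_k)$ of the Hecke tree
if, for some $v$,
$$
0<\heit_v(y_0,t)<\dots<\heit_v(y_k,t)\;.
$$
We call the path {\it frequent} if such $t$ have density at least
$k^{-3}$. By (H2) and (H3), each $t$ climbs at most one path with given
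origin and length. Hence at most $k^3$ frequent paths of length $k$
start from a given vertex.

Fix $s\in\,]0,1[$, then a large integer $H$, and let $N\ge H$. To a
geodesic path $(x_0,\dots,x_N)$ from the root, we associate the union
$E\subset[0,N]$ of the intervals $[j,j+k]$ such that $k\ge H$ and
$(x_j,\dots,x_{j+k})$ is frequent. We denote its length by $|E|$.

\step{Step 1: Few paths have $|E|\ge(1-s)N$.}
A minimal family of such intervals with union $E$ covers each point at
most twice. It has total length at most $2N$, hence at most $2N/H$
members. It is determined by its sets of left and right endpoints. So
there are at most $e^{\varepsilon(H)N}$ possible families, where
$\varepsilon(H)\to0$ as $H\to\infty$.

Given the family, build the path from left to right. The intervals
contribute at most $\prod k^3\le e^{6N(\log H)/H}$ choices. Each of the
at most $sN$ remaining steps contributes at most $q^d+1$ choices. For $H$
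large, the number of paths with $|E|\ge(1-s)N$ is thus at most
$(q^d+1)^{2sN}\le q^{4sdN}$.

\step{Step 2: The other paths retain some mass.}
Suppose that $|E|<(1-s)N$. Number the components of $E$ from left to
right, and let $k_i$ be their lengths and $m_i$ their right endpoints.
There are at most $N/H$ of them. So for $H$ large, at least $sN/2$
integers $n\in[0,N]$ are at distance at least $d_\infty$ from $E$.

Fix such an $n$. For each $i$ with $m_i<n$, put $r_i=n-m_i$, and let
$U_i$ be the set of $t$ for which some $v$ satisfies
\begin{equation}\label{class}
\heit_v(x_n,t)>h_1\quad\text{and}\quad
\heit_v(x_{m_i},t)=\heit_v(x_n,t)+d\,r_i\le h_1+d(k_i+1)\;.
\end{equation}
Note that $U_i$ is empty unless $r_i\le k_i$.

Put $H'=h_1+d(H+1)$, and suppose that $\heit_v(x_n,t)>H'$. Let $j$ be the
first time at which $\heit_v(x_j,t)>h_1$, so that
$\heit_v(x_j,t)\le h_1+d$. Let $j+k$ be the time in $[0,n]$ at which this
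height is largest. By (H3), $t$ climbs $(x_j,\dots,x_{j+k})$, and
$0\le n-j-k<k-H$. If this path is frequent, then $[j,j+k]$ lies in a
component of $E$, and $t$ belongs to the corresponding $U_i$. The paths
that are not frequent account for a set of $t$ of density at most
$\sum_{k>H}k\cdot k^{-3}\le1/H$. By \eqref{density},
\begin{equation}\label{retain}
\mu_{x_n}\{\heit\le H'\}\ge\dens\Big(\ZZ-\bigcup_iU_i\Big)-\frac1H\;.
\end{equation}

Let $V_i=\ZZ-(U_1\cup\dots\cup U_i)$. Consider a $v$ that satisfies
\eqref{class} for some $t$. By (H3) at the place $\infty$, it does so for
only $O(k_i)$ values of $t$. Within distance $O(k_i)$ of one of them,
there are at least $\lfloor dr_i/d_\infty\rfloor\gg r_i$ integers $t'$
with
$$
h_1-d\,r_i<\heit_v(x_n,t')\le h_1\;.
$$
The equality in \eqref{class} does not depend on $t$, so
$\heit_v(x_{m_i},t')>0$. By (H2), distinct $v$ therefore give distinct
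$t'$.

Moreover $t'\in V_i$. Indeed, if $t'\in U_{i'}$ with $i'\le i$, the
corresponding $v'$ has positive height throughout $[m_{i'},n]$, and in
particular at time $m_i$. Then $v'=v$ by (H2), which contradicts
$\heit_v(x_n,t')\le h_1$.

It follows that $\dens U_i\le C(k_i/r_i)\dens V_i$, with $C$ depending
only on $d$ and $d_\infty$. Since $V_{i-1}\subset V_i\cup U_i$, we obtain
$$
\dens\Big(\ZZ-\bigcup_iU_i\Big)\ge e^{-S(n)}\;,\qquad\text{where}\qquad
S(n)=\sum_{i\,:\,0<n-m_i\le k_i}\log\Big(1+\frac{Ck_i}{n-m_i}\Big)\;.
$$
With $C'=\int_0^1\log(1+C/x)\,dx$, we have
$\sum_nS(n)\le C'\sum_ik_i\le C'N$. So $S(n)\le4C'/s$ for at least $sN/4$
of our integers $n$. If $H\ge2e^{4C'/s}$, then \eqref{retain} gives
\begin{equation}\label{mass}
\frac1N\sum_{n=0}^N\mu_{x_n}\{\heit\le H'\}\ge\frac s8\,e^{-4C'/s}\;.
\end{equation}

\step{Step 3: Conclusion.}
The set $\{\heit\le H'\}$ is compact. If the averages along the ray to
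$\xi$ converge to zero, then \eqref{mass} fails for all large $N$. So for
all large $N$, the first $N$ steps of this ray form one of the at most
$q^{4sdN}$ paths of Step 1. The set of these $\xi$ is therefore a
countable union of sets of upper box dimension at most $4s$. Letting $s$
tend to $0$ proves the theorem. \cqfd

{\small
\begin{thebibliography}{dMT}

\bibitem[AG]{AG} M.~Aka and S.~Gonen Cohen, {\it Equidistribution of
Hecke neighbours and continued fraction patterns}, arXiv:2611.15558.

\bibitem[AS]{AS} M.~Aka and U.~Shapira, {\it On the evolution of
continued fractions in a fixed quadratic field}, J. Anal. Math. {\bf 134}
(2018), 335--397.

\bibitem[dMT]{dMT} B.~de Mathan and O.~Teuli\'e, {\it Probl\`emes
diophantiens simultan\'es}, Monatsh. Math. {\bf 143} (2004), 229--245.

\bibitem[Dri]{Dri} V.~G.~Drinfeld, {\it The proof of Petersson's
conjecture for $\GL(2)$ over a global field of characteristic $p$},
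Funct. Anal. Appl. {\bf 22} (1988), 28--43.

\bibitem[Gal]{Gal} P.~X.~Gallagher, {\it A larger sieve}, Acta Arith.
{\bf 18} (1971), 77--81.

\bibitem[KPS]{KPS} A.~Kemarsky, F.~Paulin and U.~Shapira, {\it Escape of
mass in homogeneous dynamics in positive characteristic}, J. Mod. Dyn.
{\bf 11} (2017), 369--407. Numbering as in arXiv:1511.08318.

\bibitem[Mah]{Mah} K.~Mahler, {\it On a theorem of Liouville in fields of
positive characteristic}, Canad. J. Math. {\bf 1} (1949), 397--400.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, {\it Spectral
decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[NSS]{NSS} E.~Nesharim, U.~Shapira and N.~Soffer Aranov, {\it
Escape of mass of the Thue--Morse sequence}, arXiv:2503.18749.

\bibitem[Pau]{Pau} F.~Paulin, {\it Groupe modulaire, fractions continues
et approximation diophantienne en caract\'eristique $p$}, Geom. Dedicata
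{\bf 95} (2002), 65--85.

\bibitem[PS]{PS} F.~Paulin and U.~Shapira, {\it On continued fraction
expansions of quadratic irrationals in positive characteristic}, Groups
Geom. Dyn. {\bf 14} (2020), 81--105.

\bibitem[RS]{RS} S.~Robertson and N.~Soffer Aranov, {\it Fractals
emerging from the Toeplitz determinants of the $p$-Cantor sequence},
arXiv:2510.19449.

\bibitem[Ros]{Ros} M.~Rosen, {\it Number theory in function fields},
Grad. Texts in Math. {\bf 210}, Springer, 2002.

\bibitem[Ser]{Ser} J.-P.~Serre, {\it Trees}, Springer, 1980.

\end{thebibliography}}

\end{document}
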